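\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Min}{\mathsf{Min}}

\title{Small-space Algorithms for Paths and Matchings\\ with Binary Weights in $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shortest paths, longest paths and minimum weight perfect matchings can be computed in log-space on graphs of bounded tree-width, provided that the weights are written in unary. For weights written in binary, the standard bound is $O(\log^2 n)$ space, which is also the bound for shortest paths in general graphs. We improve this in two ways. On graphs of bounded path-width, which include $k$-paths, the three problems with binary weights are $\Log$-complete. On graphs of bounded tree-width, which include $k$-trees, they can be solved in space $O(\log^{5/3} n)$.

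Both upper bounds hold for every problem that asks for a set of minimum weight satisfying a fixed monadic second-order formula. The first comes from a log-space algorithm for iterated $(\min,+)$ products of matrices of constant dimension. The second comes from an algorithm for $\{+,-,\min\}$-circuits, in which many nested binary searches keep their pointers in the same register.
\end{abstract}

\section{Introduction}
Savitch's theorem \cite{Sav70} solves directed reachability in space $O(\log^2 n)$, and the same recursion computes shortest paths. On tree-like graphs much less space suffices. Jakoby and Tantau \cite{JT07} gave log-space algorithms for shortest and longest paths in graphs of tree-width two. Das, Datta and Nimbhorkar \cite{DDN10} did so for directed acyclic $k$-trees, and also treated reachability and perfect matching in $k$-trees. Elberfeld, Jakoby and Tantau \cite{EJT10} then proved log-space versions of the theorems of Bodlaender and Courcelle. These cover all graphs of bounded tree-width and all problems definable in monadic second-order (MSO) logic.

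These algorithms handle weights only in unary. They place a weight in an exponent, and thereby replace a $\{+,\max\}$-formula by a $\{+,\times\}$-formula. With binary weights, the resulting numbers have exponentially many bits. One can instead run the dynamic program on a balanced decomposition. This has $O(\log n)$ levels, and each level keeps a pointer to a bit position, so the space is $O(\log^2 n)$. We know of no better bound in the literature, either for series-parallel graphs or for graphs of bounded path-width. Thus, with weights in their usual encoding, bounded tree-width was not known to save any space for shortest paths.

We remove the restriction to unary weights altogether for bounded path-width. Throughout, $n$ is the length of the input, weights included. For an MSO formula $\varphi(X)$, the problem $\Min_\varphi$ asks for a set $X$ of vertices and edges that satisfies $\varphi$ and has minimum weight.

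\begin{theorem}\label{thm:path}
For fixed $k\ge1$ and $\varphi$, the problem $\Min_\varphi$ with binary integer weights can be solved in log-space on graphs of path-width at most $k$. In particular, the following can be computed in log-space on these graphs, and the decision versions are $\Log$-complete:

1. Shortest and longest simple paths between two vertices,

2. A perfect matching of minimum weight.
\end{theorem}

For bounded tree-width, we lower the exponent $2$:

\begin{theorem}\label{thm:tree}
For fixed $k$ and $\varphi$, the problem $\Min_\varphi$ with binary integer weights can be solved in space $O(\log^{5/3}n)$ on graphs of tree-width at most $k$. If the weights have at most $b$ bits, the optimum weight can be computed in space $O(\log n\cdot\log^{2/3}(b+\log n))$.
\end{theorem}

Theorem \ref{thm:tree} follows from a result that does not mention graphs. An \emph{additive circuit} has integer inputs and gates $+$, $-$ and $\min$ of fan-in two. The usual bit-by-bit evaluation spends $O(\log(b+d))$ space on each level of a circuit with depth $d$ and $b$-bit inputs.

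\begin{theorem}\label{thm:circ}
An additive circuit of depth $d$ with $b$-bit inputs can be evaluated in space $O(d\log^{2/3}(b+d)+\log n)$.
\end{theorem}

The two cases need different techniques. For path-width, we use a downward induction on the number of vertex-disjoint shortest paths, in the spirit of Simon's factorization forests \cite{Sim90}. The induction has constant depth, whatever the length of the graph.

For tree-width, we compare two numbers by searching for the position at which their difference becomes visible. Testing truncated sums modulo a prime is an idea from threshold circuits \cite{GHR92}, and the search is familiar from communication complexity \cite{Nis93}. Our contribution is to run nested searches without storing a pointer for each. They share one catalytic register \cite{BCKLS14}, which we manipulate with the interpolation identity of Cook and Mertz \cite{CM24}. The input is read through a low-degree extension, as in \cite{BF90}. The tree evaluation algorithm of \cite{CM24} does not apply directly, since its registers hold whole values, and ours may have $\Omega(n)$ bits.

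One limitation should be stated plainly. Theorem \ref{thm:tree} does not reach log-space. Whether shortest paths with binary weights can be computed in log-space remains open for series-parallel graphs, and for $k$-trees in general.

Section \ref{sec:prel} collects the background. Section \ref{sec:opt} gives the algorithms for $\Min_\varphi$, first for $k$-paths and then for $k$-trees. Sections \ref{sec:paths} and \ref{sec:mat} apply them to paths and to perfect matchings.

\section{Preliminaries}\label{sec:prel}
The graphs of tree-width at most $k$ are the subgraphs of $k$-trees, and every $k$-path has path-width at most $k$. Our algorithms use only the bound on the width. Graphs may be directed, in which case the width is that of the underlying undirected graph. There are no parallel edges.

MSO formulas may quantify over vertices, edges, and sets of these. They may refer to the ends of an edge and to a constant number of designated vertices.

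\begin{definition}
An instance of $\Min_\varphi$ is a graph $G=(V,E)$ with weights $w:V\cup E\to\mathbb Z$ in binary. The output is a set $X\subseteq V\cup E$ that minimizes $w(X)=\sum_{e\in X}w(e)$ subject to $G\models\varphi(X)$, or the statement that no such set exists.
\end{definition}

Sums of polynomially many binary integers can be computed and compared in log-space. A constant number of log-space transducers can be composed in log-space. We use both facts freely, along with the following known results.

\begin{theorem}[\cite{EJT10,KM12}]\label{thm:dec}
Fix $k$. For a graph of tree-width at most $k$, a rooted tree decomposition of constant width and depth $O(\log n)$, with at most two children per node, can be computed in log-space. For a graph of path-width at most $k$, a path decomposition of constant width can be computed in log-space.
\end{theorem}

A path decomposition is rooted at one of its ends. Assign each vertex to the highest node whose bag contains it, and each edge to the highest node whose bag contains both its ends. Let $O_t$ be the set assigned to node $t$. These sets have constant size and partition $V\cup E$.

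\begin{theorem}[\cite{Cou90,ALS91}, see also \cite{EJT10}]\label{thm:aut}
Fix $\varphi$ and the width. There are finite sets $Q_{\rm acc}\subseteq Q$ with the following property. Given $G$ and a rooted decomposition with at most two children per node, one can compute in log-space a function
\[\delta_t:Q^{\,\text{children of }t}\times 2^{O_t}\to Q\]
for each node $t$. For any $X$, label the nodes bottom-up, applying $\delta_t$ to the labels of the children and to $X\cap O_t$. Then $G\models\varphi(X)$ if and only if the label of the root lies in $Q_{\rm acc}$.
\end{theorem}

{\bf Breaking ties: } Given weighted elements $e_1,\dots,e_N$, put $w'(e_i)=2^Nw(e_i)+2^{i-1}$. Distinct sets have distinct $w'$-weights. A set of minimum $w'$-weight in any family also has minimum $w$-weight, and a set $X$ can be read off from $w'(X)\bmod 2^N$. The input length grows only polynomially. So, to solve $\Min_\varphi$, it suffices to compute the optimum weight.

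{\bf Infinite weights: } Put $W=\sum_e|w(e)|$ and $\Omega=2W+1$. Every set has weight at most $W$. A sum of weights of distinct elements and at least one copy of $\Omega$ exceeds $W$. Hence $\Omega$ can play the role of $+\infty$.

\section{Optimization with Binary Weights}\label{sec:opt}

\subsection{Optimization in $k$-paths}\label{sec:kpath}
A \emph{layered graph of width $c$} has layers $V_0,\dots,V_m$ of $c$ vertices each, and a weighted arc from every vertex of $V_{i-1}$ to every vertex of $V_i$. Its distances from $V_0$ to $V_m$ are the entries of a $(\min,+)$ product of $m$ matrices of dimension $c$.

\begin{theorem}\label{thm:layer}
For fixed $c$, shortest paths in layered graphs of width $c$ with binary integer weights can be computed in log-space.
\end{theorem}

Let $H$ be such a graph, and break ties among its arcs as in Section \ref{sec:prel}. For $u\in V_i$ and $v\in V_j$ with $i<j$, there is then a unique shortest path $\gamma(u,v)$, which we call a \emph{geodesic}. Uniqueness has two consequences:

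1. A sub-path of a geodesic with at least one arc is a geodesic.

2. The layers in which two geodesics share a vertex form an interval, possibly empty.

\begin{definition}
An \emph{$r$-bundle} is a set of $r$ vertex-disjoint geodesics with a common first layer and a common last layer. An \emph{$r$-list} is a list of paths of $H$ that contains every geodesic belonging to some $r$-bundle. It may contain other paths as well.
\end{definition}

\begin{lemma}\label{lem:list}
For fixed $1\le r\le c$, an $r$-list can be computed in log-space from $H$ and an $(r+1)$-list.
\end{lemma}

The lemma implies Theorem \ref{thm:layer}. The empty list is a $(c+1)$-list, so $c$ applications give a $1$-list. This contains every geodesic, and $\gamma(u,v)$ is its lightest path from $u$ to $v$.

\begin{proof}[Proof of Lemma \ref{lem:list}]
Let $\mathcal L$ be the given list. We cycle through all choices of layers $i_0<j_0$ and of $r$-element sets $S_0\subseteq V_{i_0}$ and $S_{\rm end}\subseteq V_{j_0}$. For each choice, the steps below output some paths of $H$. A choice is skipped if a dry run shows that some step is undefined. It suffices to show that if these sets are the ends of an $r$-bundle $\mathcal B$, then the paths of $\mathcal B$ are output.

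\medskip
1. {\bf Extend the list: } Let $\mathcal L^+$ consist of all paths obtained by concatenating at most $2c^4+2$ pieces, each a member of $\mathcal L$ or a single arc. Let $\sigma(u,v)$ be the lightest path from $u$ to $v$ in $\mathcal L^+$. Both are computable in log-space, and $\sigma(u,v)=\gamma(u,v)$ whenever $\gamma(u,v)\in\mathcal L^+$.

Let $S\subseteq V_i$ have $r$ elements. For $i<h<j$, let $U(h,j)$ be the set of vertices of $V_h$ that lie on some $\gamma(s,v)$ with $s\in S$ and $v\in V_j$. Call a layer $j>i$ \emph{wide} for $S$ if $|U(h,j)|>r$ for all $i<h<j$. The layer $i+1$ is always wide.

\begin{claim}\label{clm:wide}
If $j$ is wide for $S$, then $\sigma(s,v)=\gamma(s,v)$ for every $s\in S$ and every $v$ in layer $j$ or $j+1$.
\end{claim}

Consider the geodesics from $S$ to $V_j$. There are at most $c^2$ of them, and any two agree on an interval of layers. The ends of these intervals cut $\{i+1,\dots,j-1\}$ into at most $c^2(c^2-1)+1\le c^4$ ranges. On each range, any two of the geodesics either coincide or are disjoint. Since $j$ is wide, they have at least $r+1$ distinct restrictions to each range. If the range has more than one layer, each restriction therefore belongs to an $(r+1)$-bundle, and so lies in $\mathcal L$.

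Thus a geodesic from $S$ to $V_j$ consists of at most $c^4$ members of $\mathcal L$ and at most $c^4+1$ single arcs. A geodesic from $S$ to $V_{j+1}$ is one of these followed by an arc. This proves the claim.

\medskip
2. {\bf Find checkpoints: } We compute $r$-element sets $S_0,S_1,\dots,S_T=S_{\rm end}$ in increasing layers. Let the current set be $S\subseteq V_i$ with $i<j_0$. Test the layers $j=i+1,\dots,j_0$ in order for being wide, using $\sigma$ in place of $\gamma$, and stop at the first failure. By Claim \ref{clm:wide}, every test up to and including that failure uses the true geodesics.

If the failure occurs at $j$, take the least $h$ with $i<h<j$ and $|U(h,j)|\le r$, and let the next checkpoint be $U(h,j)$. If there is no failure, the next checkpoint is $S_{\rm end}$.

Suppose inductively that $S$ is the set of vertices of $\mathcal B$ in layer $i$. The sub-paths of $\mathcal B$ from layer $i$ to layer $j$ are geodesics. So $U(h,j)$ contains the $r$ vertices of $\mathcal B$ in layer $h$, and having size at most $r$, it contains nothing else. Hence every checkpoint is exactly the set of vertices of $\mathcal B$ in its layer. In both cases the layer of the next checkpoint is wide for $S$. Therefore $\sigma=\gamma$ between any two vertices of consecutive checkpoints.

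\medskip
3. {\bf Link the checkpoints: } For $1\le a\le T$, the bundle induces a bijection $\pi_a:S_{a-1}\to S_a$, which we do not yet know. Let $\mu_a$ be the lexicographically first bijection $S_{a-1}\to S_a$ that minimizes the total weight of the paths $\sigma(s,\mu_a(s))$. These paths need not be disjoint.

\begin{claim}\label{clm:few}
There are fewer than $r!$ indices $a$ with $\pi_a\ne\mu_a$.
\end{claim}

Otherwise, let $a_1<\dots<a_{r!}$ be the first $r!$ such indices. For $0\le l\le r!$, let $\Pi_l:S_0\to S_T$ be the composite that uses $\mu_a$ at $a_1,\dots,a_l$ and $\pi_a$ elsewhere. There are only $r!$ bijections, so $\Pi_l=\Pi_{l'}$ for some $l<l'$. Put $a=a_{l+1}$ and $a'=a_{l'}$. Cancelling the common factors on both sides gives
\[\pi_{a'}\circ\dots\circ\pi_a=\mu_{a'}\circ\dots\circ\mu_a.\]
Following $\mu_a,\dots,\mu_{a'}$ thus gives $r$ paths with the same pairs of endpoints as the corresponding sub-paths of $\mathcal B$. Their total weight is no larger. At least one differs from its counterpart, since $\mu_a\neq\pi_a$. This contradicts the uniqueness of geodesics, and proves the claim.

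We now cycle through all ways of choosing fewer than $r!$ indices and a bijection at each of them, and use $\mu_a$ at all other indices. For each choice, we output the $r$ paths obtained by concatenating the corresponding paths $\sigma$. By Claim \ref{clm:few}, one choice gives $\mathcal B$. A choice takes $O(\log n)$ bits, and only two consecutive checkpoints are stored at a time. So the procedure runs in log-space.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:path}]
Compute a path decomposition with nodes $t_1,\dots,t_m$, from leaf to root, and apply Theorem \ref{thm:aut}. Form a layered graph with $m+1$ copies of $Q$ as layers. The arc from $q$ in layer $i-1$ to $q'$ in layer $i$ has weight
\[\min\{w(Y): Y\subseteq O_{t_i},\ \delta_{t_i}(q,Y)=q'\},\]
or $\Omega$ if there is no such $Y$. For $i=1$, the argument $q$ is ignored.

If a solution exists, the least weight of a path from layer $0$ to an accepting state in layer $m$ is the optimum. If none exists, every such path has weight above $W$. Theorem \ref{thm:layer} applies with $c=|Q|$.
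\end{proof}

\subsection{Optimization in $k$-trees}\label{sec:ktree}
The main step is to evaluate $D$ levels of a circuit in the space needed for a constant number of pointers into its values, where a pointer has $D^3$ bits.

\begin{lemma}\label{lem:block}
Let $D\ge1$ and $J=2^{D^3}$. An additive formula of depth at most $D$, whose leaves are integers of absolute value less than $2^{J-1}$, can be evaluated in space $O(D^3)$, uniformly in $D$.
\end{lemma}

\begin{proof}
Put $K=2^D$. The formula has at most $K$ leaves $a_1,a_2,\dots$. For a $\min$ gate $g$, let $V_g$ be its left operand minus its right operand. The \emph{decision} of $g$ is $1$ if $V_g\ge0$, and $0$ otherwise. The gate selects its right operand in the first case and its left operand in the second. We have
\[V_g=\sum_i x_ia_i,\qquad x_i\in\{-1,0,1\}.\]
Here $x_i=0$ if leaf $i$ is not below $g$, or if a $\min$ gate strictly between $g$ and leaf $i$ selects its other operand. Otherwise $x_i$ is the sign with which the leaf enters the difference. So $x_i$ can be found by walking from $g$ to the leaf and asking for the decisions strictly below $g$.

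The value of the whole formula is a sum of the same kind. It therefore suffices to compute any one decision in space $O(D^3)$. This is done in five steps.

\medskip
1. {\bf Reduce a decision to a search: } For a \emph{position} $0\le j<J$, put
\[E_g(j)=\sum_i x_i\lfloor a_i/2^j\rfloor.\]
Call $j$ \emph{small} if $|E_g(j)|\le K$. The position $J-1$ is small, since each floor is then $0$ or $-1$. Let $y$ be the least small position.

\begin{claim}\label{clm:sign}
A position $j$ is small if and only if $j\ge y$. Moreover, $V_g\ge0$ if and only if $E_g(y)\ge0$.
\end{claim}

Since $\lfloor a/2^{j-1}\rfloor-2\lfloor a/2^j\rfloor\in\{0,1\}$ for every integer $a$, we have
\begin{equation}\label{eq:step}
|E_g(j-1)-2E_g(j)|\le K.
\end{equation}
If $|E_g(j)|>K$, it follows that $|E_g(j-1)|>K$ and that the two numbers have the same sign. This gives the first statement.

If $y=0$, then $E_g(y)=V_g$. If $y>0$, then $|E_g(y-1)|>K$, so $E_g(y-1)$ has the sign of $E_g(0)=V_g$. By (\ref{eq:step}), $E_g(y)$ is nonzero and has that sign too. This proves the claim.

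\medskip
2. {\bf Test a position in a small field: } Call a prime $P$ \emph{good} if it divides no nonzero number of the form $E_g(j)-\nu$, where $g$ is a $\min$ gate, $j$ is a position, and $\nu$ is an integer with $|\nu|\le K$. These numbers have absolute value at most $2^{J+D}$. So the number of primes that are not good is at most
\[R=KJ(2K+1)(J+D)=2^{O(D^3)}.\]
For now, let $P$ be a good prime among the first $2R+1$ primes. It has $O(D^3)$ bits.

Let $\lambda=\lceil\log_2P\rceil$, and choose a prime $p$ with $16K<p<32K$. For $0\le l\le\lambda$ and $a\in\mathbb Z$, define
\[h_l(a)=\lfloor p\,2^la/P\rfloor\bmod p\ \in\F_p.\]
This depends only on $a\bmod P$. Put
\[u_l(j)=\sum_ix_i\,h_l(\lfloor a_i/2^j\rfloor),\qquad
\chi(Z)=\sum_{e=-2K}^{2K}\bigl(1-(Z-e)^{p-1}\bigr).\]
On $\F_p$, the polynomial $\chi$ is the indicator of the residues of $-2K,\dots,2K$.

\begin{claim}\label{clm:test}
For $|\nu|\le K$, the product $\prod_{l=0}^{\lambda}\chi(u_l(j)-h_l(\nu))$ is $1$ if $E_g(j)=\nu$, and $0$ otherwise.
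\end{claim}

Put $\alpha=(E_g(j)-\nu)/P$. The outer floors in the definition of $h_l$ contribute at most $K+1\le2K$ rounding errors, each less than $1$. So $u_l(j)-h_l(\nu)$ is the residue of an integer within $2K$ of $p\,2^l\alpha$. If $\alpha=0$, every factor is $1$.

Otherwise, as $P$ is good, $\alpha$ is at distance at least $1/P$ from $\mathbb Z$. Doubling a number doubles its distance from $\mathbb Z$ as long as that distance is below $1/4$. So for some $l\le\lambda$, the number $2^l\alpha$ is at distance at least $1/4$ from $\mathbb Z$. Then $p\,2^l\alpha$ is at distance more than $4K$ from $p\mathbb Z$, and the factor for this $l$ is $0$. This proves the claim.

\medskip
3. {\bf Express the search by polynomials: } Since $J=K^{D^2}$, a position has $D^2$ digits in base $K$. We identify it with the vector of these digits in $\F_p^{D^2}$. Split this vector into $D$ \emph{blocks} of $D$ digits each, most significant first. In particular $y=(y_1,\dots,y_D)$. For any vector $z$ split in this way, write $z_{<t}$ for its first $t-1$ blocks.

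Let $L_j(z)$ be the product of univariate Lagrange polynomials that is $1$ at position $j$ and $0$ at all other positions. Its degree is less than $D^2K$. Define
\begin{align*}
H_{i,l}(z)&=\sum_{j=0}^{J-1}h_l(\lfloor a_i/2^j\rfloor)\,L_j(z),\\
T_\nu(z)&=\prod_{l=0}^\lambda\chi\Bigl(\sum_ix_iH_{i,l}(z)-h_l(\nu)\Bigr),\\
A(z)&=\sum_{\nu=-K}^{K}T_\nu(z),\qquad B(z)=\sum_{\nu=0}^{K}T_\nu(z).
\end{align*}
By Claims \ref{clm:sign} and \ref{clm:test}, $A(j)$ is $1$ at positions $j\ge y$ and $0$ at the other positions, and $B(y)$ is the decision of $g$.

For $1\le t\le D$, define a vector of $D$ polynomials by
\[F_t(z_{<t})=\sum_{v}v\cdot\bigl(A(z_{<t},v,\top)-A(z_{<t},v^-,\top)\bigr).\]
Here $v$ runs over the $K^D$ blocks of digits, $v^-$ is its predecessor in numerical order, and $\top$ fills the remaining blocks with the digit $K-1$. The second term is omitted for $v=0$. The position $(y_{<t},v,\top)$ is at least $y$ exactly when $v\ge y_t$. Hence
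\begin{equation}\label{eq:next}
F_t(y_{<t})=y_t.
\end{equation}

The polynomials $B$ and $F_t$ depend on $g$, and have degree at most $(\lambda+1)pD^2K=2^{O(D)}$. Let $q$ be the least power of $p$ for which $q-1$ exceeds this bound. Then $q=2^{O(D)}$, and arithmetic in $\F_q$ can be set up by exhaustive search in space $O(D)$.

We use the following identity, as in \cite{CM24}. If $F$ has degree less than $q-1$, then for all vectors $\tau,\eta$ over $\F_q$,
\begin{equation}\label{eq:cm}
\sum_{\omega\in\F_q^*}F(\omega\tau+\eta)=-F(\eta).
\end{equation}
To check it, expand in powers of $\omega$. The sum $\sum_\omega\omega^e$ is $-1$ for $e=0$, and $0$ for $0<e<q-1$.

\medskip
4. {\bf Search without storing the pointer: } Storing $y$ at each of $D$ nested gates would take $D^4$ bits. Instead, all gates use one global register $z\in\F_q^{D^2}$, whose contents on entry are arbitrary. Algorithm \ref{alg} adds $y$ to this register and later subtracts it. Whenever the evaluation of $B$ or $F_t$ needs a coefficient $x_i$, it calls Decide on the $\min$ gates strictly between $g$ and leaf $i$.

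\begin{algorithm}[ht]
\caption{Procedures Shift and Decide}\label{alg}
\begin{algorithmic}[1]
\STATE {\bf Shift}$(g,t,\varepsilon)$, where $0\le t\le D$ and $\varepsilon=\pm1$:
\STATE If $t=0$, return.
\FORALL{$\omega\in\F_q^*$}
 \STATE $z_{<t}\leftarrow\omega z_{<t}$; \ Shift$(g,t-1,+1)$
 \STATE $z_t\leftarrow z_t-\varepsilon F_t(z_{<t})$
 \STATE Shift$(g,t-1,-1)$; \ $z_{<t}\leftarrow\omega^{-1}z_{<t}$
\ENDFOR
\STATE Shift$(g,t-1,\varepsilon)$; return.
\medskip
\STATE {\bf Decide}$(g)$:
\STATE $f\leftarrow0$
\FORALL{$\omega\in\F_q^*$}
 \STATE $z\leftarrow\omega z$; \ Shift$(g,D,+1)$
 \STATE $f\leftarrow f-B(z)$
 \STATE Shift$(g,D,-1)$; \ $z\leftarrow\omega^{-1}z$
\ENDFOR
\STATE Return $f$.
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:alg}
Whatever the initial contents of $z$:

1. Shift$(g,t,\varepsilon)$ adds $\varepsilon y_s$ to $z_s$ for each $s\le t$, and leaves the other blocks unchanged.

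2. Decide$(g)$ returns the decision of $g$ and leaves $z$ unchanged.
\end{claim}

We use induction on the height of $g$. By the hypothesis, calls for lower gates return correct answers and restore $z$. So $B$ and $F_t$ are evaluated correctly at the current contents of $z$.

For Part 1, use a further induction on $t$. Let $\tau$ be the initial value of $z_{<t}$. In the iteration for $\omega$, Line 5 sees $z_{<t}=\omega\tau+y_{<t}$, and Line 6 restores $\tau$. By (\ref{eq:cm}) and (\ref{eq:next}), the total change in $z_t$ is
\[-\varepsilon\sum_\omega F_t(\omega\tau+y_{<t})=\varepsilon F_t(y_{<t})=\varepsilon y_t.\]
Line 8 then updates the earlier blocks.

For Part 2, let $\tau$ be the initial value of $z$. Every iteration restores it, and the value returned is $-\sum_\omega B(\omega\tau+y)=B(y)$. This proves the claim.

\medskip
5. {\bf Count the space: } The register $z$ holds $D^2$ field elements, which is $O(D^3)$ bits. The prime $P$ is also stored only once.

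A value $H_{i,l}$ at a given point depends on no decision. It can be computed from the leaf $a_i$ by cycling through all $j$, in space $O(D^3)$ and with no recursive call. So one scratch area serves all such computations. Each active call of Decide needs the following private storage:

(a) Its own variables and at most $D+1$ nested frames of Shift. Each holds a gate name, $t$, $\varepsilon$, $\omega$ and a return address, which is $O(D)$ bits.

(b) The state of one evaluation of $B$ or $F_t$. This consists of the block $v$, a running sum in $\F_q^D$, the indices $\nu,l,i$, a place on the path to leaf $i$, and a constant number of field elements. The evaluation point is not copied. It is read from $z$ and $v$ after the calls that determine $x_i$ have returned.

This is $O(D^2)$ bits per call. At most $D$ calls of Decide are active at a time, so the total is $O(D^3)$.

It remains to remove the assumption that $P$ is good. All loops have fixed ranges, so the algorithm halts within the same space for each of the first $2R+1$ primes. We run it for all of them, and declare the decision to be $1$ if more than $R$ runs return $1$. This is correct, since at most $R$ primes are not good.
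\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circ}]
All values in the circuit have absolute value less than $2^{b+d}$. Let $D\ge1$ be least with $2^{D^3}>b+d$. To compute a bit of the value of a gate, unfold the $D$ levels below it into a formula. Its leaves are circuit inputs, or gates whose depth is smaller by at least $D$. Run the algorithm of Lemma \ref{lem:block} on this formula, with leaves written in a fixed number of bits. Whenever it reads a bit of a leaf that is a gate, compute that bit recursively.

The recursion has depth at most $\lceil d/D\rceil$. Each level stores $O(D^3)$ bits, including the path of length at most $D$ to the leaf being read. The identity of the current gate can be recomputed from these paths in a shared area of $O(\log n)$ bits. The total space is
\[O(dD^2+D^3+\log n)=O(d\log^{2/3}(b+d)+\log n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
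Compute a decomposition of depth $O(\log n)$ by Theorem \ref{thm:dec}, and apply Theorem \ref{thm:aut}. For a node $t$ with children $t_1,t_2$ and a state $s\in Q$, let $\mathrm{val}(t,s)$ be the minimum of $\Omega$ and of all numbers
\[w(Y)+\mathrm{val}(t_1,s_1)+\mathrm{val}(t_2,s_2)\quad\text{with }Y\subseteq O_t,\ \delta_t(s_1,s_2,Y)=s.\]
For nodes with fewer children, omit the corresponding terms.

Take the minimum of $\Omega$ and of the values at the root over all accepting states. Expanding the recurrence writes this as a minimum of sums. The sums without $\Omega$ are exactly the weights of the solutions, and all other sums exceed $W$. So we obtain the optimum, or learn that there is no solution.

Each node contributes a constant number of gates. The recurrence is thus a log-space constructible additive circuit of depth $O(\log n)$, with inputs of $b+O(\log n)$ bits. Theorem \ref{thm:circ} gives the stated bound for the optimum weight. To find an optimal set, first break ties. The weights then have $O(n)$ bits, and the space is $O(\log^{5/3}n)$.
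\end{proof}

\section{Shortest and Longest Paths}\label{sec:paths}
Let $s\ne t$ be designated vertices. A set $X$ of edges contains an $s$ to $t$ path if and only if every vertex set that contains $s$ but not $t$ is left by an edge of $X$. This is an MSO condition. The inclusion-minimal sets satisfying it are the simple $s$ to $t$ paths, and minimality is also expressible in MSO.

So a shortest simple path can be found in log-space for bounded path-width, and in space $O(\log^{5/3}n)$ for bounded tree-width. Negating the weights gives a longest simple path. The graph need not be acyclic, and it may have cycles of negative weight.

The condition that $E\setminus X$ contains no $s$ to $t$ path is expressible in the same way. Hence the same bounds hold for minimum cuts, and so for the value of a maximum flow, with non-negative binary capacities.

\paragraph{Hardness for $\Log$:}
The path ordering problem gives a directed path by its successor relation, and asks whether $s$ precedes $t$. It is $\Log$-complete \cite{Ete97}, and is the source of the lower bounds in \cite{DDN10}. A directed path has path-width one. With all weights zero, $s$ precedes $t$ exactly when there is an $s$ to $t$ path of weight at most zero, or equivalently of weight at least zero. This proves Part 1 of Theorem \ref{thm:path}.

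\section{Perfect Matchings of Minimum Weight}\label{sec:mat}
\paragraph{Hardness for $\Log$:}
As in \cite{DDN10}, we reduce from path ordering. Replace each vertex $v$ of the path by an edge $v^-v^+$, and each arc $(u,v)$ by an edge $u^+v^-$. Attach one new leaf to $s^-$ and another to $t^+$, and give all edges weight zero. The result is a caterpillar, and so has path-width one.

A perfect matching must use both new edges. If $s$ precedes $t$, removing their ends leaves only paths with an even number of vertices. If $t$ precedes $s$, the remaining path that ends at $t^-$ has an odd number of vertices. So a perfect matching exists exactly when $s$ precedes $t$.

\paragraph{Upper bounds:}
A set $X$ of edges is a perfect matching if every vertex is an end of exactly one edge of $X$. This is an MSO condition, so the algorithms of Section \ref{sec:opt} apply. They find a perfect matching of minimum weight in log-space for bounded path-width, and in space $O(\log^{5/3}n)$ for bounded tree-width. This proves Part 2 of Theorem \ref{thm:path}.

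\end{document}
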